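# An Elementary Proof of Bootstrap Consistency for Randomized Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a voting ensemble of size $t$ is trained by a randomized algorithm, its error rate $\mathrm{Err}_t$ is random even for a fixed training set. Lopes (2019) showed, under a "first-order model" and for any number of classes, that $\mathrm{Err}_t$ is asymptotically normal and that its centered law is consistently estimated by resampling the classifiers. That proof relies on Hadamard differentiability, geometric measure theory, and weak convergence of empirical processes. We give a short proof that needs none of these. After one linear change of variables, Chebyshev's inequality and dominated convergence show that the error rate is asymptotically a sample mean, for the original and resampled ensembles alike. The argument also removes the differentiability conditions in the original theorem.

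## 1. Introduction

Bagging and random forests (Breiman, 1996, 2001) classify a point by a plurality vote among $t$ randomly generated classifiers. Two runs on the same training set $\mathcal D$ generally give different error rates. To choose $t$, one would therefore like to know how far the error rate $\mathrm{Err}_t$ is likely to be from its limit $\mathrm{err}_\infty$.

Lopes (2019) proposed to answer this question by resampling the classifiers from a single run. The main result of that paper, its Theorem 3.1, says that this bootstrap consistently approximates $\mathcal L(\sqrt t(\mathrm{Err}_t-\mathrm{err}_\infty)\mid\mathcal D)$. Our purpose is to prove that theorem by elementary means.

### 1.1. Contributions and related work

The original proof, which is the only one we know of, writes $\mathrm{Err}_t$ as a functional of an empirical distribution function and shows that this functional is Hadamard differentiable. This takes a lifting operator, Bernstein smoothing, Jacobian expansions for inverse maps, Stokes' theorem on Lipschitz domains, and volume estimates for tubular neighborhoods, supported by nine technical lemmas. The conclusion then comes from Donsker's theorem, its bootstrap version, and the functional delta method.

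**Bootstrap consistency.** Three observations replace all of these steps.

1. If the lead of the correct class over each rival is used as a coordinate, then the region of correct classification is an orthant. Every line parallel to $(1,\dots,1)$ crosses its boundary exactly once, so the geometry is one-dimensional for any number of classes.
2. The error rate is an integral over test points. When its linearization error is measured in $L^1$, the expectation passes inside this integral. Votes then need to be compared at only two points at a time, and no uniform control of a process is required.
3. That comparison uses a single second-moment bound, which also holds for the resampled classifiers. One calculation thus covers both ensembles.

The only probabilistic limit theorems involved concern averages of bounded real random variables. Hadamard differentiability is neither used nor reproved.

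**Related work.** For two classes, the mean and variance of the error rate are studied by Cannings and Samworth (2017) and Lopes (2020). The latter paper finds the limiting class-wise variance in the binary first-order model. Regression ensembles are treated by Lopes, Wu and Lee (2019).

Outside the ensemble literature, boundary integrals arise as derivatives of probabilities in Kim and Pollard (1990) and Chernozhukov, Fernández-Val and Luo (2018). The closest such result is due to Feng, Hong and Nekipelov (2024). They use geometric measure theory to differentiate $h\mapsto\int 1\{h>c\}f$ on a space of continuous vector-valued functions, and their derivative is a sum over faces of the same form as (A.6) below. An approach through their result would still need the functional limit theorems, as well as an extension to discontinuous perturbations.

Several of our devices have precedents. Rescaling the distance to a boundary is the "local magnification" of Khmaladze (2007) and Khmaladze and Weil (2013), which we apply along a fixed direction instead of along normals. Deriving a linear expansion from variances of increments is in the spirit of Ghosh's (1971) proof of the Bahadur representation. Subtracting two unconditional expansions is a standard step in the bootstrap delta method (van der Vaart, 1998, Chapter 23). The proof does not invoke any result from these works.

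### 1.2. Background and setup

There are $k\ge2$ classes, labeled $0,\dots,k-1$, and the feature space $\mathcal X$ is arbitrary. The training set $\mathcal D$ is fixed. All probabilities are conditional on it, and we drop it from the notation.

**Randomized ensembles.** The classifiers $Q_i:\mathcal X\to\{0,\dots,k-1\}$ are obtained by applying a fixed rule to $\mathcal D$ and to i.i.d. randomizing parameters $\xi_i$. We write $\boldsymbol\xi_t=(\xi_1,\dots,\xi_t)$.

**Error rate.** Let $(X,Y)$ be an independent test point, and put $\pi_l=\mathbb P(Y=l)$. As in Lopes (2019), the vote is correct only if $Y$ receives strictly more of the votes $Q_1(X),\dots,Q_t(X)$ than every other label. The class-wise and total error rates are
$$
\mathrm{Err}_{t,l}=\mathbb P(\text{the vote is not correct}\mid\boldsymbol\xi_t,\,Y=l),\qquad \mathrm{Err}_t=\sum_{l=0}^{k-1}\pi_l\,\mathrm{Err}_{t,l}.
$$

**Outline.** Section 2 recalls the method, Section 3 states the theorem, and Section 4 records two by-products. Appendices A and B contain the whole proof of the theorem. Appendix C is needed only for Section 4.

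## 2. Method

Draw $J_1,\dots,J_t$ independently and uniformly from $\{1,\dots,t\}$, independently of everything else, and set $Q_i^*=Q_{J_i}$. Let $\mathrm{Err}^*_{t,l}$ and $\mathrm{Err}_t^*$ be the error rates of the ensemble $Q_1^*,\dots,Q_t^*$. Lopes's method estimates the law of $\mathrm{Err}_t-\mathrm{err}_\infty$ by the law of $\mathrm{Err}_t^*-\mathrm{Err}_t$ given $\boldsymbol\xi_t$.

**Remark.** In practice, these error rates are estimated from hold-out or out-of-bag points. The theorem, both here and in its original form, concerns the exact error rates.

## 3. Main result

### 3.1. The first-order model

Put $m=k-1$ and
$$
\Delta=\{\theta\in[0,1]^m:\theta_1+\dots+\theta_m\le1\},\qquad \theta_0:=1-(\theta_1+\dots+\theta_m).
$$
With $c_l=\theta_1+\dots+\theta_l$, each $\theta\in\Delta$ partitions $[0,1]$ into the intervals
$$
I_1(\theta)=[0,c_1],\qquad I_l(\theta)=(c_{l-1},c_l]\quad(2\le l\le m),\qquad I_0(\theta)=(c_m,1].
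$$
The interval $I_l(\theta)$ has length $\theta_l$, and its endpoints are continuous in $\theta$.

Define $\vartheta:\mathcal X\to\Delta$ by $\vartheta_l(x)=\mathbb P(Q_1(x)=l)$. The *first-order model* holds if the parameters $\xi_i=U_i$ are i.i.d. Uniform$[0,1]$ and
$$
Q_i(x)=l\quad\Longleftrightarrow\quad U_i\in I_l(\vartheta(x)).
$$
Resampling the classifiers then amounts to replacing $U_i$ by $U_i^*=U_{J_i}$.

### 3.2. Bootstrap consistency

Let $\mu_l=\mathcal L(\vartheta(X)\mid Y=l)$. The error rates of the infinite ensemble are
$$
\mathrm{err}_{\infty,l}=\mu_l\big\{\theta:\theta_l\le\max_{j\ne l}\theta_j\big\},\qquad \mathrm{err}_\infty=\sum_{l=0}^{k-1}\pi_l\,\mathrm{err}_{\infty,l}.
$$

**Conditional weak convergence.** For laws $\lambda,\lambda'$ on $\mathbb R$, let $d_{\mathrm{BL}}(\lambda,\lambda')$ be the supremum of $|\int h\,d\lambda-\int h\,d\lambda'|$ over 1-Lipschitz functions $h:\mathbb R\to[-1,1]$. This distance metrizes weak convergence. Random laws $\lambda_t$ converge weakly to $\lambda$ *in probability* if $d_{\mathrm{BL}}(\lambda_t,\lambda)\to0$ in probability.

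**Assumption 1.** Each $\mu_l$ has a Lebesgue density $f_l$ that is continuous on $\Delta$.

**Theorem 3.1** (Bootstrap consistency). *Under the first-order model and Assumption 1, there is a number $\sigma=\sigma(\mathcal D)\ge0$ such that, as $t\to\infty$,*
$$
\mathcal L\big(\sqrt t(\mathrm{Err}_t-\mathrm{err}_\infty)\big)\xrightarrow{\ w\ }N(0,\sigma^2) \tag{3.1}
$$
*and*
$$
\mathcal L\big(\sqrt t(\mathrm{Err}^*_t-\mathrm{Err}_t)\,\big|\,\boldsymbol\xi_t\big)\xrightarrow{\ w\ }N(0,\sigma^2)\quad\text{in probability.} \tag{3.2}
$$

**Remarks.** These are the conclusions of Theorem 3.1 in Lopes (2019). That theorem also assumes that each $f_l$ is $C^1$ with bounded gradient in the interior of $\Delta$, which is not needed here. The proof gives $\sigma^2=\int_0^1(\sum_l\pi_l\psi_l(u))^2\,du$, with the functions $\psi_l$ written out in (A.6).

## 4. Practical considerations

### 4.1. Class-wise error rates

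The proof works one class at a time, so the theorem also holds for $\mathrm{Err}_{t,l}$, with limiting variance $\int_0^1\psi_l^2$. When $k=2$, formula (A.6) reads
$$
\psi_l(u)=(-1)^l f_l(\tfrac12)\big(1\{u\le\tfrac12\}-\tfrac12\big).
$$
The class-wise variance is then $f_l(\frac12)^2/4$, in agreement with Theorem 2 of Lopes (2020), and $\sigma^2=(\pi_0f_0(\frac12)-\pi_1f_1(\frac12))^2/4$.

### 4.2. Algorithmic variance

In applications, the quantity usually reported is the bootstrap standard deviation. Its consistency does not follow from weak convergence alone, but it needs only a short addition to our argument.

**Corollary 4.1.** *Under the conditions of Theorem 3.1, $t\operatorname{var}(\mathrm{Err}_t)\to\sigma^2$, and $t\operatorname{var}(\mathrm{Err}_t^*\mid\boldsymbol\xi_t)\to\sigma^2$ in probability.*

## 5. Conclusion

In the first-order model, the error rate of a plurality vote is an average of bounded contributions from the individual classifiers, up to a remainder of order $o(t^{-1/2})$ in $L^1$. The same is true after resampling. Bootstrap consistency for the ensemble therefore reduces to bootstrap consistency for a sample mean.

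## Appendix A: Proof of Theorem 3.1

We write the error rate as an integral (Section A.1), state its linear expansion (Section A.2), and deduce the theorem (Section A.3). The expansion is proved in Appendix B.

**Notation.** For a vector $y$, let $\min y$ be its smallest coordinate and $\|y\|$ its Euclidean norm, and put $\mathbf 1=(1,\dots,1)$. To treat both ensembles together, let $(V_1,\dots,V_t)$ stand for either $(U_1,\dots,U_t)$ or $(U_1^*,\dots,U_t^*)$, and let $\mathrm{Err}^V_{t,l}$ be the corresponding error rate. Unless conditioning is shown, $\mathbb P$ and $\mathbb E$ average over both the $U_i$ and the $J_i$.

### A.1. Representing the error rate as an integral

**A second-moment bound.** If $h:[0,1]\to\mathbb R^m$ is bounded and Borel with $\int_0^1h=0$, then
$$
\mathbb E\Big\|\frac1{\sqrt t}\sum_{i=1}^t h(V_i)\Big\|^2\le2\int_0^1\|h\|^2. \tag{A.1}
$$
To see this, expand the square. Each $V_i$ is uniform, so the diagonal terms contribute $\int\|h\|^2$. For the original sample, the cross terms vanish. For the resampled one, two distinct draws use the same index with probability $1/t$, and are otherwise independent uniforms. The cross terms therefore contribute $\frac{t-1}{t}\int\|h\|^2$.

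**Coordinates.** Fix a class $l$, and index the coordinates of $\mathbb R^m$ by the labels $j\ne l$. The map $\theta\mapsto y$ given by
$$
y_j=\theta_l-\theta_j
$$
is an affine bijection, with inverse $\theta_l=(1+\sum_jy_j)/k$ and $\theta_j=\theta_l-y_j$. It takes $\Delta$ onto a simplex $K$. The origin is the image of the barycenter, so it is interior to $K$.

Let $p$ be the density of the image of $\mu_l$, equal to a constant multiple of $f_l(\theta)$ on $K$ and to zero elsewhere. By Assumption 1, $p$ is continuous off $\partial K$, and $0\le p\le M$ for some finite $M$.

**Fluctuations of the vote.** For $y\in K$ with preimage $\theta$, define $g_y:[0,1]\to\mathbb R^m$ by
$$
g_{y,j}(u)=1\{u\in I_l(\theta)\}-1\{u\in I_j(\theta)\}-y_j,
$$
and put $g_y=0$ for $y\notin K$. This function is bounded and jointly Borel in $(y,u)$. Under the uniform law, each coordinate has mean zero and variance at most 1. Hence (A.1) shows that $Z_t(y):=t^{-1/2}\sum_{i=1}^tg_y(V_i)$ satisfies
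$$
\mathbb E\|Z_t(y)\|^2\le2m\qquad\text{for all $t$ and $y$.} \tag{A.2}
$$
If $y_t\to y\notin\partial K$, then $g_{y_t}(u)\to g_y(u)$ for all but finitely many $u$, because the interval endpoints are continuous. Applying (A.1) to $g_{y_t}-g_y$ and using bounded convergence gives
$$
\mathbb E\|Z_t(y_t)-Z_t(y)\|^2\to0\qquad\text{whenever }y_t\to y\notin\partial K. \tag{A.3}
$$

At a test point with coordinates $y$, the vote share of class $l$ minus that of class $j$ is $y_j+Z_{t,j}(y)/\sqrt t$. Class $l$ wins exactly when all these differences are positive. Consequently,
$$
S_t:=\sqrt t\,(\mathrm{err}_{\infty,l}-\mathrm{Err}^V_{t,l})
=\sqrt t\int_{\mathbb R^m}\Big(1\big\{\min\big(y+\tfrac{Z_t(y)}{\sqrt t}\big)>0\big\}-1\{\min y>0\}\Big)\,p(y)\,dy. \tag{A.4}
$$

### A.2. Linear expansion

For $j\ne l$, consider the following part of a face of the positive orthant:
$$
\Gamma_j=\{w\in\mathbb R^m: w_j=0,\text{ and all other coordinates lie in }(0,1]\}. \tag{A.5}
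$$
Give it $(m-1)$-dimensional Lebesgue measure $dw$, which has total mass 1. When $m=1$, this means a unit mass at the origin. Define
$$
\psi_l(u)=-\sum_{j\ne l}\int_{\Gamma_j}g_{w,j}(u)\,p(w)\,dw. \tag{A.6}
$$
This function is bounded, and $\int_0^1\psi_l=0$ by Fubini's theorem.

**Proposition A.1** (Linear expansion). *Under the conditions of Theorem 3.1, for each class $l$ and either choice of $(V_1,\dots,V_t)$,*
$$
\mathbb E\,\Big|\sqrt t\,(\mathrm{Err}^V_{t,l}-\mathrm{err}_{\infty,l})-\frac1{\sqrt t}\sum_{i=1}^t\psi_l(V_i)\Big|\to0 .
$$

### A.3. Concluding the proof of Theorem 3.1

Put $\psi=\sum_l\pi_l\psi_l$ and $\sigma^2=\int_0^1\psi^2$. Proposition A.1 gives
$$
\begin{aligned}
\sqrt t(\mathrm{Err}_t-\mathrm{err}_\infty)&=t^{-1/2}\textstyle\sum_{i}\psi(U_i)+R_t,\\
\sqrt t(\mathrm{Err}^*_t-\mathrm{err}_\infty)&=t^{-1/2}\textstyle\sum_{i}\psi(U^*_i)+R^*_t,
\end{aligned} \tag{A.7}
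$$
where $\mathbb E|R_t|+\mathbb E|R_t^*|\to0$. The first line and the central limit theorem prove (3.1).

Subtracting the first line from the second, and writing $\bar\psi_t=\frac1t\sum_i\psi(U_i)$, we obtain
$$
\sqrt t(\mathrm{Err}^*_t-\mathrm{Err}_t)=W_t+R_t^*-R_t,\qquad W_t:=\frac1{\sqrt t}\sum_{i=1}^t\big(\psi(U_i^*)-\bar\psi_t\big).
$$
The conditional limit of $W_t$ is classical (Bickel and Freedman, 1981), and is quickly checked. Given $\boldsymbol\xi_t$, the summands are i.i.d., centered, and bounded by $2\sup|\psi|$. Their variance $s_t^2=\frac1t\sum_i\psi(U_i)^2-\bar\psi_t^2$ tends to $\sigma^2$ almost surely. On that event, for every real $z$,
$$
\mathbb E[e^{\mathrm izW_t}\mid\boldsymbol\xi_t]=\Big(1-\frac{z^2s_t^2}{2t}+O(t^{-3/2})\Big)^t\to e^{-z^2\sigma^2/2}.
$$
Thus $\mathcal L(W_t\mid\boldsymbol\xi_t)$ converges weakly to $N(0,\sigma^2)$ almost surely, including when $\sigma=0$. Finally,
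$$
d_{\mathrm{BL}}\Big(\mathcal L\big(\sqrt t(\mathrm{Err}^*_t-\mathrm{Err}_t)\mid\boldsymbol\xi_t\big),\ \mathcal L(W_t\mid\boldsymbol\xi_t)\Big)\le\mathbb E\big[\,|R_t^*-R_t|\ \big|\ \boldsymbol\xi_t\big].
$$
The right side has expectation tending to zero, so it tends to zero in probability. This proves (3.2). ∎

## Appendix B: Proof of Proposition A.1

Let $H(v,a)=1\{v+a>0\}-1\{v>0\}$. As a function of $v$, this is $\operatorname{sign}(a)$ times the indicator of an interval with endpoints $0$ and $-a$. Also, $H(v,a)-H(v,b)=H(v+b,a-b)$. Therefore
$$
\int_{\mathbb R}H(v,a)\,dv=a,\qquad |H(v,a)|\le1\{|v|\le|a|\},\qquad |H(v,a)-H(v,b)|\le1\{|v+b|\le|a-b|\}. \tag{B.1}
$$

**Change of variables.** Almost every $y\in K$ has a unique smallest coordinate $y_j$, and its other coordinates then satisfy $0<y_i-y_j=\theta_j-\theta_i\le1$. So the disjoint sets $\Gamma_j+\mathbb R\mathbf 1$ cover $K$ up to a null set. On the $j$th of these sets, substitute
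$$
y=y_t:=w+\frac v{\sqrt t}\mathbf 1,\qquad (w,v)\in\Gamma_j\times\mathbb R,\qquad \sqrt t\,dy=dv\,dw.
$$
Suppressing the dependence on $(j,w,v)$, put
$$
A_t=\min\big(\sqrt t\,w+Z_t(y_t)\big),\qquad B_t=Z_{t,j}(w).
$$
Since $\sqrt t\min y_t=v$ and $\sqrt t\min(y_t+Z_t(y_t)/\sqrt t)=v+A_t$, equation (A.4) becomes
$$
S_t=\sum_{j\ne l}\int_{\Gamma_j}\int_{\mathbb R}H(v,A_t)\,p(y_t)\,dv\,dw. \tag{B.2}
$$
Since $B_t$ does not depend on $v$, definition (A.6) and the first part of (B.1) give
$$
\tilde S_t:=-\frac1{\sqrt t}\sum_{i=1}^t\psi_l(V_i)=\sum_{j\ne l}\int_{\Gamma_j}\int_{\mathbb R}H(v,B_t)\,p(w)\,dv\,dw. \tag{B.3}
$$
We must show that $\mathbb E|S_t-\tilde S_t|\to0$.

**Pointwise limits.** Almost every $w\in\Gamma_j$ lies outside $\partial K$, because $\Gamma_j$ lies in a hyperplane through the origin, while the hyperplanes bounding $K$ miss the origin. Fix such a $w$ and any $v$, so that $y_t\to w$.

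The $j$th coordinate of $\sqrt t\,w$ is zero and the others tend to $+\infty$, whereas $Z_t(y_t)$ is bounded in probability by (A.2). Hence $A_t=Z_{t,j}(y_t)$ with probability tending to 1. By (A.3) and the continuity of $p$ at $w$,
$$
A_t-B_t\to0\ \text{ in probability},\qquad p(y_t)\to p(w). \tag{B.4}
$$

**Domination.** Since $\min w=0$, we have $|A_t|\le\max_i|Z_{t,i}(y_t)|$. By (A.2) and Chebyshev's inequality, the event $N_t=\{|v|\le\max(|A_t|,|B_t|)\}$ satisfies
$$
\mathbb P(N_t)\le\min(1,4m/v^2). \tag{B.5}
$$

**Comparing the integrals.** For any $\delta>0$,
$$
\begin{aligned}
\big|H(v,A_t)p(y_t)-H(v,B_t)p(w)\big|\ \le\ & M\,1\{|v+B_t|\le\delta\}\\
&+\Big(M\,1\{|A_t-B_t|>\delta\}+|p(y_t)-p(w)|\Big)1_{N_t}.
\end{aligned}
$$
Indeed, by (B.1), the left side vanishes outside $N_t$, and it is always at most $M\,1\{|v+B_t|\le|A_t-B_t|\}+|p(y_t)-p(w)|$.

The first term on the right has integral exactly $2M\delta$ over $v$, whatever the value of $B_t$. The expectation of the second term tends to zero for almost every $(w,v)$, by (B.4). By (B.5), this expectation is at most $2M\min(1,4m/v^2)$, which is integrable over $\Gamma_j\times\mathbb R$. Fubini's theorem and dominated convergence now yield
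$$
\limsup_{t\to\infty}\mathbb E|S_t-\tilde S_t|\le2mM\delta.
$$
Letting $\delta\downarrow0$ completes the proof. ∎

## Appendix C: Proof of Corollary 4.1

We use Hoeffding's (1963) inequality in the following form. If $\zeta_1,\dots,\zeta_t$ are independent with values in $[-1,1]$, then for $z\ge0$,
$$
\mathbb P\Big(\Big|t^{-1/2}\sum_i(\zeta_i-\mathbb E\zeta_i)\Big|\ge z\Big)\le2e^{-z^2/2}.
$$
This applies to the original version of $Z_{t,j}(y)$. Conditionally on $\boldsymbol\xi_t$, it also applies to the difference between the resampled and original versions. For either version, it follows that $\mathbb P(|Z_{t,j}(y)|\ge z)\le4e^{-z^2/8}$. A union bound then improves (B.5) to $\mathbb P(N_t)\le4k\,e^{-v^2/8}$.

The integrands in (B.2) and (B.3) are at most $M1_{N_t}$ in absolute value. By Minkowski's integral inequality,
$$
\sup_t\big(\mathbb E|S_t-\tilde S_t|^4\big)^{1/4}\le2mM\int_{\mathbb R}\big(4k\,e^{-v^2/8}\big)^{1/4}dv<\infty.
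$$
The remainders $R_t$ and $R_t^*$ in (A.7) are thus bounded in $L^4$. As they tend to zero in $L^1$, they also tend to zero in $L^2$. Applying the triangle inequality for standard deviations to (A.7) gives
$$
\Big|\sqrt{t\operatorname{var}(\mathrm{Err}_t)}-\sigma\Big|^2\le\mathbb E R_t^2,\qquad
\Big|\sqrt{t\operatorname{var}(\mathrm{Err}^*_t\mid\boldsymbol\xi_t)}-s_t\Big|^2\le\mathbb E\big[(R_t^*)^2\mid\boldsymbol\xi_t\big].
$$
The first bound tends to zero, the second tends to zero in probability, and $s_t\to\sigma$ almost surely. ∎
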